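\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the diagonal semilattice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Cameron, Praeger and Schneider proved that $m+1$ partitions of a set,
any $m$ of which are the minimal non-trivial members of a Cartesian lattice,
are coordinatised by a unique group when $m\ge3$. We give a direct proof, for
finite and infinite sets and for all $m\ge3$ at once. One lattice identity
yields a rule of the form ``three entries determine the fourth''. This rule
defines the multiplication, and one more application of it is the associative
law. The proof needs no induction, no quasigroup theory and no prior knowledge
of automorphism groups.
\end{abstract}

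\maketitle

\section{Introduction}

We identify partitions of a set $\Omega$ with equivalence relations. The meet
$P\wedge Q$ is the intersection of $P$ and $Q$, and the join $P\vee Q$ is the
equivalence relation that they generate.

Suppose that $\Omega$ is identified with a product $A_1\times\dots\times A_m$,
where each $|A_i|\ge2$. For $I\subseteq\{1,\dots,m\}$, let $C_I$ be the relation
``agree in all coordinates outside $I$''. These relations form a
\emph{Cartesian lattice} on $\Omega$. Its minimal non-trivial members are the
$C_{\{i\}}$. Two facts are immediate from the definition:
\begin{itemize}
\item[(L1)] $C_I\vee C_J=C_{I\cup J}$ and $C_I\wedge C_J=C_{I\cap J}$.
\item[(L2)] If $I$ and $J$ are complementary, then each class of $C_I$ meets
each class of $C_J$ in exactly one point.
\end{itemize}

Let $T$ be a non-trivial group and $m\ge2$. On $T^m$, put $D_i=C_{\{i\}}$ for
$1\le i\le m$, and let $D_0$ be the partition into the right cosets
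$\{(ax_1,\dots,ax_m):a\in T\}$ of the diagonal subgroup. The \emph{diagonal
semilattice} $\mathfrak D(T,m)$ consists of the joins of all subsets of
$\{D_0,\dots,D_m\}$. Its minimal non-trivial members are $D_0,\dots,D_m$.

\begin{theorem}[{Bailey, Cameron, Praeger and Schneider \cite[Theorem 1.1]{BCPS}}]
\label{main}
Let $|\Omega|>1$ and $m\ge2$. Let $Q_0,\dots,Q_m$ be partitions of $\Omega$, any
$m$ of which are the minimal non-trivial partitions in a Cartesian lattice on
$\Omega$.
\begin{itemize}
\item[(a)] If $m=2$, they are the row, column and letter partitions of a Latin
square on $\Omega$, unique up to paratopism.
\item[(b)] If $m\ge3$, there is a group $T$, unique up to isomorphism, such that
they are the minimal non-trivial partitions in a diagonal semilattice
$\mathfrak D(T,m)$ on $\Omega$. That is, some bijection $\Omega\to T^m$ carries
$\{Q_0,\dots,Q_m\}$ to $\{D_0,\dots,D_m\}$.
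\end{itemize}
\end{theorem}

\subsection*{Previous work}
The only earlier proof I know is the original one, in Sections 4 and 5 of
\cite{BCPS}. The later papers \cite{BC,BCKP} quote the theorem from there, and
the recent survey \cite{Cam} also refers to \cite{BCPS} for diagonal
semilattices. That proof has three stages.
\begin{enumerate}
\item For $m=3$, a sequence of lemmas translates the hypothesis into the
language of regular Latin cubes. These give three quasigroups linked by a
functional equation. The group comes from the Frolov--Brandt quadrangle
criterion, and its uniqueness from Albert's theorem \cite{Alb}.
\item An induction on $m$ determines the automorphism group of
$\mathfrak D(T,m)$. It follows that isomorphisms between quotients of diagonal
semilattices can be lifted.
\item A second induction treats $m\ge4$ by gluing isomorphisms defined on two
quotients.
\end{enumerate}

\subsection*{What is new}
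The contribution of this note is the proof in Section~\ref{proof}. It replaces
all three stages by one construction, which defines a single binary operation
and checks the group axioms directly. It proves the full statement and quotes no
outside result. The determination of the automorphism group and the
classification of regular Latin cubes, which are ingredients of the original
proof, become short corollaries (Section~\ref{cons}). The proof also shows that
the hypothesis can be weakened (Remark~\ref{weak}).

Several ideas have earlier sources. For $m=3$, properties (A) and (B) below
restate the definition of a regular Latin cube used in \cite{BCPS}. The
symmetries in Step~4 are those of \cite[Remark~1.3]{BCPS}, and the end of that
step is the standard argument that isotopic groups are isomorphic
(cf.\ \cite{Alb}). The principle that a three-dimensional configuration forces
associativity, once labels are normalised, is classical. It underlies the theorem
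of Acz\'el, Belousov and Hossz\'u on generalised associativity \cite{ABH}, the
recognition of Dowling geometries and of biased expansions of complete graphs
\cite{KK,Zas}, and Mat\'u\v{s}'s description of the partition representations of
the matroid of $K_4$ \cite{Mat}. None of these results is used here.

\section{Proof of Theorem \ref{main}}\label{proof}

Part (a) is a matter of definitions. Call the classes of $Q_0,Q_1,Q_2$ rows,
columns and letters. By (L2), any two classes of different kinds meet in exactly
one point, so we have a Latin square. The only choices in writing it as an array
are the order of the three partitions and the labels of their classes, and a
change of these is by definition a paratopism.

From now on $m\ge3$. Use the Cartesian lattice of $Q_1,\dots,Q_m$ to write
$\Omega=A_1\times\dots\times A_m$, with $Q_i=C_{\{i\}}$ for $1\le i\le m$. Write
$\sim$ for the remaining relation $Q_0$. In Steps 1--3, \emph{class} means class
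of $\sim$.

\subsection*{Step 1: two properties of $\sim$}
For distinct $i,j\in\{1,\dots,m\}$ we claim:
\begin{itemize}
\item[(A)] \emph{The map $x\mapsto x_i$ is a bijection from each class onto
$A_i$.}
\item[(B)] \emph{If $x\sim y$, $x'\sim y'$ and
$(x_i,x_j,y_i)=(x'_i,x'_j,y'_i)$, then $y_j=y'_j$.}
\end{itemize}

Let $P$ be the relation ``agree in coordinate $i$'', and $R$ the relation
``agree in coordinates $i$ and $j$''. By (L1),
\[
P=\bigvee_{k\ne0,i}Q_k,\qquad R=\bigvee_{k\ne0,i,j}Q_k .
\]
So $Q_0$, $P$ and $R$ all lie in the Cartesian lattice generated by the $Q_k$
with $k\ne i$. In that lattice, (L2) applied to $Q_0$ and $P$ gives (A), and
(L1) gives
\[
(Q_0\vee R)\wedge P=R .
\]
In the situation of (B), the chain $y\sim x\mathrel{R}x'\sim y'$ shows that $y$
and $y'$ are related by $Q_0\vee R$. They are also related by $P$, as
$y_i=y'_i$. Hence $y\mathrel{R}y'$, and so $y_j=y'_j$.

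\subsection*{Step 2: the multiplication}
Choose one class, call it $T$, and use the bijections in (A) to identify every
$A_i$ with $T$. Now $\Omega=T^m$, and \emph{the constant tuples form a class}.
Fix any element $e\in T$.

Let $a,b\in T$. By (A), there is a unique $y\sim(e,b,\dots,b)$ with $y_1=a$.
\emph{Define} $ab=y_2$. For $j\ge3$, compare the pair $(e,b,\dots,b)\sim y$ with
the pair $(b,\dots,b)\sim(ab,\dots,ab)$. Property (B) in coordinates $2,j$ gives
$y_j=ab$. Thus
\begin{equation}\label{def}
(e,b,\dots,b)\sim(a,ab,\dots,ab).
\end{equation}
More generally, for all $a,x_2,\dots,x_m\in T$,
\begin{equation}\label{all}
(e,x_2,\dots,x_m)\sim(a,ax_2,\dots,ax_m).
\end{equation}
Indeed, take $y\sim(e,x_2,\dots,x_m)$ with $y_1=a$, and for $j\ge2$ compare this
pair with \eqref{def} for $b=x_j$. Property (B) in coordinates $1,j$ gives
$y_j=ax_j$.

\subsection*{Step 3: the group axioms}
Taking $a=e$ in the definition of the product gives $eb=b$. Since the constant
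tuples form a class, $ae=a$. By (A), some $y\sim(e,b,\dots,b)$ has $y_2=e$, and
then $y_1b=e$. So $e$ is an identity and every element has a left inverse.

For associativity, abbreviate $(u,v,w,\dots,w)\in T^m$ to $[u,v,w]$. This is
where we need $m\ge3$. Three instances of \eqref{all} give
\[
[e,b,bc]\sim[a,ab,a(bc)]
\qquad\text{and}\qquad
[b,b,bc]\sim[e,e,c]\sim[ab,ab,(ab)c].
\]
Both chains start at a point with second and third coordinates $b$ and $bc$, and
end at a point with second coordinate $ab$. By (B) in coordinates $2,3$,
\[
a(bc)=(ab)c .
\]

So $T$ is a group. By (A), every class contains a point $(e,x_2,\dots,x_m)$. By
(A) and \eqref{all}, that class is exactly the coset
$\{(a,ax_2,\dots,ax_m):a\in T\}$. Hence $Q_0=D_0$, while $Q_i=D_i$ for $i\ge1$
by the choice of coordinates. This proves existence.

\subsection*{Step 4: uniqueness}
We use three kinds of permutation of $T^m$. Right translations fix each
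partition $D_i$ and are transitive on points. Permutations of the coordinates
fix $D_0$ and permute $D_1,\dots,D_m$ arbitrarily. The involution
\[
\tau(x)=(x_1^{-1},\,x_1^{-1}x_2,\,\dots,\,x_1^{-1}x_m)
\]
interchanges $D_0$ and $D_1$ and fixes the other $D_j$. To see this, note that as
$a$ varies, the first coordinate of $\tau(ax_1,\dots,ax_m)$ runs through $T$ and
the others stay fixed; and that for $j\ge2$, varying $x_j$ varies only the $j$th
coordinate of $\tau(x)$. Thus products of these maps induce every permutation of
$D_0,\dots,D_m$.

Suppose that a group $U$ also satisfies the conclusion of (b). Then some
bijection $f\colon T^m\to U^m$ carries $\{D_0,\dots,D_m\}$ to the corresponding
set $\{D'_0,\dots,D'_m\}$ for $U$. Composing with the maps above, we may assume
that $f$ carries $D_i$ to $D'_i$ for each $i$, and identity to identity.

The relation ``agree in coordinate $i$'' is the join of the $D_k$ with
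$k\ne0,i$, so $f$ carries it to the same relation on $U^m$. Therefore
$f(x)=(f_1(x_1),\dots,f_m(x_m))$ for bijections $f_i\colon T\to U$. The constant
tuples form the $D_0$-class of the identity, so they map to constant tuples.
Hence all the $f_i$ equal one bijection $\varphi$, with $\varphi(e)=e_U$.
Applying $f$ to \eqref{def}, we find that
\[
(e_U,\varphi(b),\dots,\varphi(b))\quad\text{and}\quad
(\varphi(a),\varphi(ab),\dots,\varphi(ab))
\]
lie in the same right coset of the diagonal subgroup of $U^m$. So
$\varphi(ab)=\varphi(a)\varphi(b)$, and $T\cong U$. \qed

\section{By-products}\label{cons}

Nothing in this section is needed for Theorem~\ref{main}. First, the converse of
part (b) follows from the symmetries in Step~4, since they carry
$D_1,\dots,D_m$ to any other $m$ of the $D_i$. We also recover two more results
of \cite{BCPS}.

The \emph{diagonal group} $D(T,m)$ is the permutation group on $T^m$ generated
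by the right translations, the left translations by constant tuples, the
automorphisms of $T$ acting on all coordinates simultaneously, the coordinate
permutations, and $\tau$.

\begin{corollary}[{\cite[Theorem 1.4(a)]{BCPS}}]
For a non-trivial group $T$ and $m\ge2$, the automorphism group of
$\mathfrak D(T,m)$ is $D(T,m)$.
\end{corollary}

\begin{proof}
The automorphisms are the permutations of $T^m$ preserving the set
$\{D_0,\dots,D_m\}$, and each listed generator is one. Step~4 is valid for all
$m\ge2$. With $U=T$, it shows that any automorphism, composed with a suitable
element of $D(T,m)$, is induced by an automorphism $\varphi$ of $T$.
\end{proof}

A \emph{Latin cube of sort (LC2)} is an assignment of letters to the cells of
$A_1\times A_2\times A_3$ such that each letter occurs exactly once in each
layer $\{x:x_i=u\}$. For fixed $i\ne j$, the sets $\{x:x_i=u,\ x_j=v\}$ are
called \emph{parallel lines}. The cube is \emph{regular} if any two parallel
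lines carry equal or disjoint sets of letters.

\begin{corollary}[{\cite[Theorem 1.2]{BCPS}}]
A Latin cube of sort \textup{(LC2)} is regular if and only if, after
relabelling, it is $T^3$ with letter partition $D_0$ for some group $T$. The
group is unique up to isomorphism.
\end{corollary}

\begin{proof}
Let $\sim$ mean ``have the same letter''. Then (A) holds by definition. Suppose
that the cube is regular, and let $x,y,x',y'$ be as in (B). Consider the lines on
which coordinates $i,j$ are constant. The line through $x$ and $x'$ shares a
letter with the line through $y$, so the latter contains a cell $z\sim x'$. As
$z_i=y_i=y'_i$, (A) gives $z=y'$, and so $y'_j=y_j$. Thus (B) holds. Steps 2 and
3 use only (A) and (B), so they produce $T$, and Step~4 gives uniqueness.

Conversely, in $T^3$ the line $\{x:x_i=u,\ x_j=v\}$ meets exactly those classes
of $D_0$ on which $x_i^{-1}x_j=u^{-1}v$. So parallel lines carry equal or
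disjoint sets of letters.
\end{proof}

\begin{remark}\label{weak}
Step~1 proves (A) and (B) for a given $i$ from just the two Cartesian lattices
that omit $Q_0$ and $Q_i$. Steps 2 and 3 use (A) and (B) only for
$i\in\{1,2\}$, except that (A) is used for every $i$ on the one class $T$. So
the conclusion of Theorem~\ref{main}(b) holds under the following weaker
hypothesis. The three families obtained by omitting $Q_0$, $Q_1$ or $Q_2$ each
form the minimal non-trivial members of an $m$-dimensional Cartesian lattice,
and, in the coordinates given by the first family, some one class of $Q_0$
projects bijectively onto every $A_i$.
\end{remark}

\end{document}
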